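# Highly connected monochromatic subgraphs: the exact bound and its threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m(n,r,k)$ be the largest $m$ such that every $r$-colouring of $E(K_n)$ contains a monochromatic $k$-connected subgraph on at least $m$ vertices. Liu, Morris and Prince proved that $m(n,r,k)\ge \frac n{r-1}-O(k^2r)$. They conjectured that the exact value is $\frac{n-k+1}{r-1}$ when $n>2r(k-1)$, $r-1$ is a prime power and a divisibility condition holds, and they proved this for $r=3$ and $n\ge480k$. We prove their formula for every $r\ge4$ when $n\ge Cr^2k\min(r,k)$. We also show that the conjecture as stated is false, and that this threshold is best possible up to an absolute constant factor. Finally, we improve the general error term from $O(k^2r)$ to $O(k)$, which is the optimal order for a bound uniform in $n$ and $r$.

## 1. Introduction

A graph is *$k$-connected* if it has more than $k$ vertices and stays connected after the deletion of any set of at most $k-1$ vertices. For an $r$-colouring of $E(K_n)$, let $M$ be the largest order of a monochromatic $k$-connected subgraph, with $M=0$ if there is none. Let $m(n,r,k)$ be the minimum of $M$ over all $r$-colourings. This is the function $m(n,r,1,k)$ of [7], and the problem of determining it is due to Bollobás. Throughout we write
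$$q=r-1,\qquad t=k-1.$$

### Previous results

For $r=2$, Bollobás and Gyárfás [1] conjectured that $m(n,2,k)=n-2k+2$ when $n>4(k-1)$. Liu, Morris and Prince [7] proved this for $n\ge13k-15$, and Fujita and Magnant [2] for $n>6.5(k-1)$. Lo, Wu and Xie [8] showed that for $k\ge16$ the correct threshold is $5k-2.5-\sqrt{8k-31/4}$.

For general $r$, Gyárfás [4] and Füredi [3] proved $m(n,r,1)\ge n/q$. For $r\ge3$ and $k\ge2$, the best previous results that we know of are the following.

* Liu, Morris and Prince [7] proved
$$m(n,r,k)\ge \frac nq-11(k^2-k)r.$$
They reduced the error term to $\bigl(1+\frac1{r(r-2)}+\varepsilon\bigr)k^2r$ for large $n$.
* For $r=3$ and $n\ge480k$ they determined $m(n,3,k)$ exactly. In particular $m(n,3,k)\ge(n-t)/2$ in this range.
* Liu and Person [6] used the regularity lemma to obtain $m(n,r,k)\ge n/q-o(n)$ for fixed $r$ and $k=o(n)$.

A construction from affine planes led to the following conjecture.

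**Conjecture** (Liu, Morris and Prince [7, Conjecture 1]). *If $r\ge3$, $q$ is a prime power, $n>2rt$ and $q^2\mid n-rt$, then $m(n,r,k)=(n-t)/q$.*

### New results

From now on $r\ge4$ and $k\ge2$. Put
$$K=50\ \text{ if } r\ge5,\qquad K=500\ \text{ if } r=4.$$
We have not optimised the constants.

**Theorem 1.** *If $n\ge Kq^3t$, then*
$$m(n,r,k)\ge\frac{n-k+1}{r-1}.$$
*Equality holds if and only if an affine plane of order $q$ exists and $q^2\mid n-rt$.*

To state the bounds for smaller $n$, define
$$\delta(n,r,k)=\frac nq-m(n,r,k).$$

**Theorem 2.**

*(a) For all $n$ we have $\delta(n,r,k)\le(K+4)t$.*

*(b) If $n\ge Kq^2t$, then*
$$\delta(n,r,k)\le\frac{2K}5\left(\frac tq+\frac{3q^2t^2}n\right).$$

For example, $m(n,r,k)\ge \frac n{r-1}-54(k-1)$ for all $r\ge5$ and all $n$. The second term in (b) is necessary.

**Theorem 3.** *If $q$ is a prime power and $2q^2t\le n\le \frac1{100}q^2t\min(q,t)$, then*
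$$\delta(n,r,k)\ge\frac{q^2t^2}{40n}>\frac tq.$$

Thus the conjecture is false. An explicit counterexample is $m(7897,10,86)\le867$, where the conjectured value is $868$. Taking $n=2q^2t$ in Theorem 3 also shows that the uniform bound in Theorem 2(a) is optimal up to the constant.

Together, these theorems locate the threshold for the conjectured formula and give the order of the error term.

**Corollary 4.** *Let $q$ be a prime power.*

*(a) Let $n_0$ be the least positive integer such that $m(n,r,k)=(n-t)/q$ for all $n\ge n_0$ with $q^2\mid n-rt$. Then $n_0\le K^2q^2t\min(q,t)$. If $\min(q,t)\ge300$, then also $n_0\ge\frac1{200}q^2t\min(q,t)$.*

*(b) If $k\ge r$ and $n\ge2q^2t$, then, with absolute implied constants,*
$$\delta(n,r,k)+2=\Theta\left(\frac kr+\frac{r^2k^2}n\right).$$

For the lower bounds on $m$, we select the $q$ largest maximal $k$-connected sets in each colour. A second-moment count shows that these sets intersect almost like the lines of an affine plane (Section 3). A quadratic-form argument then shows that at most $rt$ vertices lie in fewer than $r$ of them, which gives the exact bound (Section 4). The constructions are in Section 5.

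We write $x_+=\max(x,0)$ and $[h]=\{1,\dots,h\}$.

## 2. Blocks

A *block* of a graph is an inclusion-maximal vertex set that induces a $k$-connected graph. A *separation* of a graph with vertex set $X$ is a pair of proper subsets $X_1,X_2$ such that $X_1\cup X_2=X$, $|X_1\cap X_2|\le t$, and no edge joins $X_1\setminus X_2$ to $X_2\setminus X_1$. Every graph on more than $k$ vertices that is not $k$-connected has a separation.

The first lemma collects standard facts.

**Lemma 5.**

*(a) A vertex outside a block has at most $t$ neighbours in it.*

*(b) Distinct blocks $B,B'$ satisfy $|B\cap B'|\le t$. There are at most $t^2$ edges between $B\setminus B'$ and $B'\setminus B$, and there are none if $|B\cap B'|=t$.*

*(c) Distinct blocks $B_1,\dots,B_j$, with $j\ge1$, satisfy $\sum_i|B_i|\le\left|\bigcup_iB_i\right|+(j-1)t$.*

*Proof.* (a) Adding a vertex with at least $k$ neighbours preserves $k$-connectivity.

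(b) Let $\nu$ be the largest size of a matching between $B\setminus B'$ and $B'\setminus B$. If $|B\cap B'|+\nu>t$, then a common vertex or a matching edge survives the deletion of any $t$ vertices. In that case $B\cup B'$ is $k$-connected, contrary to maximality. Hence $|B\cap B'|+\nu\le t$. By König's theorem the edges in question are covered by $\nu$ vertices, and by (a) each of these covers at most $t$ of them.

(c) Use induction on $j$. For $j\ge2$, the graph induced on $X=\bigcup_i B_i$ is not $k$-connected, so it has a separation $X_1,X_2$. Each $B_i$ is contained in exactly one of $X_1,X_2$, and each side contains at least one $B_i$. Therefore
$$\sum_i|B_i|\le|X_1|+|X_2|+(j-2)t\le|X|+(j-1)t.\qquad\square$$

The next proof adapts the induction in Mader's theorem [9].

**Lemma 6.** *Let $\beta\ge0$ be an integer. If a graph $G$ on $N$ vertices has no $k$-connected subgraph on more than $\beta$ vertices, then $N+2e(G)\le(\beta+4t)N$.*

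*Proof.* This is clear if $N<2t$. Put $\lambda=\beta+4t$. For $N\ge2t$ we prove $N+2e(G)\le\lambda(N-t)$ by induction. If $2t\le N\le\beta+2t$, then
$$N+2e(G)\le N^2\le(N+2t)(N-t)\le\lambda(N-t).$$

Suppose $N>\beta+2t$. If some vertex has degree at most $2t-1$, delete it. This reduces $N+2e(G)$ by less than $\lambda$, so induction applies. Otherwise take a separation $X_1,X_2$. Both sides have more than $2t$ vertices, so by induction
$$N+2e(G)\le\lambda(|X_1|-t)+\lambda(|X_2|-t)\le\lambda(N-t).\qquad\square$$

## 3. A stability inequality

In Sections 3 and 4, fix an $r$-colouring of the complete graph on an $n$-set $V$, with colour classes $G_1,\dots,G_r$. Put $s=n/q$. We assume that $M\le s$, since otherwise the colouring satisfies all the claimed lower bounds strictly.

For each colour $i$, let $B_{i1},\dots,B_{iq}$ be the $q$ largest blocks of $G_i$. If there are fewer than $q$ blocks, complete the list with empty sets. We call these $rq$ sets *selected*, and treat sets with different indices as different objects. Sums over $B$ run over the selected sets. The symbol $\sum^*$ denotes a sum over the $rq^3$ ordered pairs $(B,B')$ of selected sets of different colours.

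Let $d_i(v)$ be the number of selected sets of colour $i$ containing $v$, and let $d(v)=\sum_i d_i(v)$. Define
$$D_i=\sum_{j=1}^q(s-|B_{ij}|)=\sum_v(1-d_i(v)),\qquad D=\sum_iD_i,\qquad F=\sum\nolimits^*\Bigl(|B\cap B'|-\frac sq\Bigr)^2.$$
Each term $s-|B_{ij}|$ is at least $s-M\ge0$, so
$$D=\sum_v(r-d(v))\ge rq(s-M).\tag{1}$$

Let $R_i=\{v:d_i(v)=0\}$. Lemma 5(c) gives
$$\sum_v(d_i(v)-1)_+\le(q-1)t,\qquad\text{and hence}\qquad |R_i|\le D_i+qt.\tag{2}$$

For $(u,v)\in V^2$, allowing $u=v$, let $\mu_i(u,v)$ be the number of selected sets of colour $i$ containing both $u$ and $v$. Put $\mu=\sum_i\mu_i$. Call the ordered pair $(u,v)$ *uncovered* if $\mu(u,v)=0$, and let $U$ be the number of uncovered pairs. Finally, put
$$T=\sum_iD_i(s-2D_i)_+.$$
This nonnegative quantity is needed only when $r=4$.

**Lemma 7.**

*(a) For each $v$, at most $D+2rqt$ pairs $(v,u)$ are uncovered.*

*(b)* $\displaystyle\sum_B|B|^2+U-n^2\le sn-sD-T+5qtD+5rq^2t^2.$

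*Proof.* Give each pair of distinct vertices the colour of its edge, and give the diagonal pairs colour $1$.

(a) Suppose $(v,u)$ is uncovered and has colour $i$. Either $u\in R_i$, or $u$ is a $G_i$-neighbour of $v$ in a selected set of colour $i$ that does not contain $v$. By Lemma 5(a) and (2), there are at most $D_i+2qt$ such vertices $u$. Now sum over $i$.

(b) Put $\beta_i=\min_j|B_{ij}|$ and $\gamma_i=\min(D_i,\beta_i)$. There are three kinds of uncovered pairs of colour $i$.

* *Both vertices lie in $R_i$.* A $k$-connected subgraph of $G_i[R_i]$ lies in an unselected block, so it has at most $\beta_i$ vertices. By Lemma 6 and (2), the number of these pairs is at most
$$|R_i|\min(|R_i|,\beta_i+4t)\le|R_i|(\gamma_i+2qt).$$
* *Exactly one vertex lies in $R_i$.* By Lemma 5(a), there are at most $2qt|R_i|$ such pairs.
* *Neither vertex lies in $R_i$.* The pair then joins $B\setminus B'$ to $B'\setminus B$ for two selected sets of colour $i$. By Lemma 5(b), there are at most $q^2t^2$ such pairs.

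The number $U_i$ of uncovered pairs of colour $i$ therefore satisfies
$$U_i\le(D_i+qt)(\gamma_i+4qt)+q^2t^2\le\gamma_iD_i+5qtD_i+5q^2t^2.$$
Also,
$$\sum_j|B_{ij}|^2=s(n-D_i)-\sum_j|B_{ij}|(s-|B_{ij}|)\le sn-sD_i-\beta_iD_i.$$
Since $\beta_i\ge s-D_i$, we have $\beta_i-\gamma_i=(\beta_i-D_i)_+\ge(s-2D_i)_+$. Add the two displayed inequalities, sum over $i$, and use $rsn-n^2=sn$. $\square$

**Lemma 8.** *We have*
$$F+(r-4)sD+rT\le5rqtD+2q^2st+6r^2q^2t^2.$$

*Proof.* We estimate $S=\sum_{(u,v)\in V^2}\mu(u,v)(\mu(u,v)-1)$ in two ways.

*Upper bound.* For an integer $\mu$ with $0\le\mu\le rq$,
$$\mu(\mu-1)=r(\mu-1)+(\mu-1)(\mu-r)\le r(\mu-1)+r\mathbf 1_{\mu=0}+rq(\mu-r)_+.$$
Apply Lemma 5(c) to the selected sets of colour $i$ containing a given vertex $u$. This gives
$$\sum_v(\mu_i(u,v)-1)_+\le t\,(d_i(u)-1)_+.$$
Using (2), we obtain
$$\sum_{u,v}(\mu(u,v)-r)_+\le\sum_i\sum_{u,v}(\mu_i(u,v)-1)_+\le rqt^2.$$
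Since $\sum_{u,v}\mu(u,v)=\sum_B|B|^2$, Lemma 7(b) now gives
$$S\le rsn-rsD-rT+5rqtD+6r^2q^2t^2.\tag{3}$$

*Lower bound.* Fix $v$ and write $\varepsilon_i=1-d_i(v)$. Since $\sum_i\varepsilon_i$ is an integer, $(\sum_i\varepsilon_i)^2\ge\sum_i\varepsilon_i$. Thus
$$\sum_{i\ne j}\varepsilon_i\varepsilon_j\ge\sum_i(\varepsilon_i-\varepsilon_i^2)=-\sum_id_i(v)(d_i(v)-1)\ge-q\sum_i(d_i(v)-1)_+.$$
By (2), the sum of the right side over $v$ is at least $-qr(q-1)t\ge-q^3t$. Expanding $d_i(v)d_j(v)=(1-\varepsilon_i)(1-\varepsilon_j)$, we get
$$\sum\nolimits^*|B\cap B'|=\sum_v\sum_{i\ne j}d_i(v)d_j(v)\ge rqn-2qD-q^3t.$$
Now $S$ is the sum of $|B\cap B'|^2$ over all ordered pairs of different selected sets. Hence
$$S\ge\sum\nolimits^*|B\cap B'|^2=F+\frac{2s}q\sum\nolimits^*|B\cap B'|-rqs^2\ge F+rsn-4sD-2q^2st.\tag{4}$$
Comparing (3) and (4) proves the lemma. $\square$

**Proposition 9.** *If $n\ge Kq^2t$, then*
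$$\frac F2+\frac5K\,rsD\le2q^2st+6r^2q^2t^2.\tag{5}$$

*Proof.* Since $s\ge Kqt$, we have $5rqtD\le\frac5KrsD$. By Lemma 8, it suffices to show that
$$\frac F2+(r-4)sD+rT\ge\frac{10}K\,rsD.\tag{6}$$
For $r\ge5$ this follows from $r-4\ge r/5$.

Let $r=4$, so that $q=3$ and $s\ge1500t$. We must show that $F/2+4T\ge0.08\,sD$. For $i\ne j$, the sizes of the nine intersections of a selected set of colour $i$ with one of colour $j$ sum to
$$\sum_vd_i(v)d_j(v)\le\sum_vd_i(v)+3\sum_v(d_j(v)-1)_+\le n-D_i+6t.$$
Since $9s/q=n$, the Cauchy–Schwarz inequality shows that these nine pairs contribute at least $(D_i-6t)_+^2/9$ to $F$. Therefore
$$\frac F2+4T\ge\sum_i\left(\frac{(D_i-6t)_+^2}6+4D_i(s-2D_i)_+\right).$$
If $D_i\le0.49s$, the second term of the $i$th summand is at least $0.08\,sD_i$. Otherwise the first term is at least $D_i(D_i-12t)/6\ge0.08\,sD_i$. This proves (6). $\square$

**Proof of Theorem 2.** Suppose $n\ge Kq^2t$. By (1) and (5),
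$$\frac5Kr^2n(s-M)\le2qnt+6r^2q^2t^2.$$
Since $q/r^2\le1/q$, this proves (b). It also gives $s-M\le\frac{2K}{15}t+\frac65t$, which proves (a) in this range.

Suppose $n<Kq^2t$. By Lemma 6,
$$n^2\le\sum_i\bigl(n+2e(G_i)\bigr)\le rn(M+4t).$$
Hence $s-M\le \frac n{qr}+4t\le(K+4)t$. $\square$

## 4. The exact bound

Assume now that $n\ge Kq^3t$, that is, $s\ge Kq^2t$. Since $r/q\le4/3$ and $K\ge50$, the right side of (5) is at most
$$q^2st\left(2+\frac{6r^2}{Kq^2}\right)\le\frac94q^2st\le\frac{9s^2}{4K}.$$
It follows that $\sqrt F\le0.3s$ and $D\le9s/80$. Also $(4r+3)qt\le7q^2t\le0.14s$. Therefore
$$4D+\sqrt F+(4r+3)qt\le0.89s<s.\tag{7}$$

**Lemma 10.** *If $d(v)\le q$, then there is a colour $i$ such that $d_i(v)=q$ and $d_j(v)=0$ for all $j\ne i$.*

*Proof.* For a selected set $B$ of colour $i$, put
$$z_B=\mathbf 1_{v\in B}-\frac{d_i(v)}q.$$
These numbers sum to zero within each colour, and $|z_B|\le1$. Define
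$$A=\sum_Bz_B^2=\sum_id_i(v)\Bigl(1-\frac{d_i(v)}q\Bigr),\qquad f(u)=\sum_{B\ni u}z_B.$$
The positive $z_B$ sum to $A$, so the negative ones sum to $-A$. Hence $|f(u)|\le A$ for all $u$. We shall show that $A=0$.

We first bound
$$\sum_uf(u)^2=\sum_{B,B'}z_Bz_{B'}|B\cap B'|$$
from below. The diagonal terms contribute at least $(s-D)A$. By Lemma 5(b), pairs of different sets of the same colour contribute at least $-qtA$. Because the $z_B$ sum to zero within each colour, the remaining terms contribute
$$\sum\nolimits^*z_Bz_{B'}\Bigl(|B\cap B'|-\frac sq\Bigr)\ge-A\sqrt F,$$
by Cauchy–Schwarz. Thus
$$\sum_uf(u)^2\ge A\bigl(s-D-qt-\sqrt F\bigr).\tag{8}$$

For an upper bound, write
$$f(u)=\mu(v,u)-\sum_i\frac{d_i(v)}q\,d_i(u).$$
Since $\sum_id_i(v)/q\le1$, we have
$$(-f(u))_+\le\mathbf 1_{\mu(v,u)=0}+\sum_i\frac{d_i(v)}q\,(d_i(u)-1)_+.$$
Lemma 7(a) and (2) now give $\sum_u(-f(u))_+\le D+(2r+1)qt$. Moreover,
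$$\sum_uf(u)=\sum_Bz_B(|B|-s)\le D.$$
Using $|f|=f+2(-f)_+$, we obtain
$$\sum_uf(u)^2\le A\sum_u|f(u)|\le A\bigl(3D+(4r+2)qt\bigr).\tag{9}$$

Inequalities (7), (8) and (9) force $A=0$. So each $d_i(v)$ is $0$ or $q$, and at most one of them is $q$. They cannot all be zero, since Lemma 7(a) and (7) would then give $n\le D+2rqt<s$. $\square$

**Proof of Theorem 1.** Let $C_i$ be the set of vertices $v$ with $d(v)=d_i(v)=q$. By Lemma 5(b), $|C_i|\le t$. By Lemma 10, every vertex of $W=V\setminus\bigcup_iC_i$ has $d(v)\ge r$. So (1) gives
$$rq(s-M)\le D=\sum_v(r-d(v))\le\sum_i|C_i|\le rt.\tag{10}$$
This proves $M\ge(n-t)/q$.

Suppose that $M=(n-t)/q$, so that equality holds throughout (10). Then every selected set has size $M$, every $C_i$ has size $t$, and $d(v)=r$ on $W$. The vertices of $C_i$ already contribute $(q-1)t$ to the sum in (2). Hence $d_i(v)\le1$ on $W$ for every $i$, and so $d_i(v)=1$ on $W$.

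Put $N=|W|=n-rt$. The selected sets of each colour partition $W$ into $q$ parts of size $M-t=N/q$. Any two selected sets of colour $i$ meet in $C_i$. By Lemma 5(b), no edge of colour $i$ joins different parts of the $i$th partition. Thus $1\le\mu\le r$ on $W^2$, and
$$\sum\nolimits^*|B\cap B'\cap W|^2=\sum_{W^2}\mu(\mu-1)\le r\sum_{W^2}(\mu-1)=\frac{rN^2}q.$$

The $rq^3$ numbers $|B\cap B'\cap W|$ have mean $N/q^2$, so the sum of their squares is also at least $rN^2/q$. Therefore they all equal $N/q^2$, and $\mu\in\{1,r\}$ on $W^2$. In particular $q^2\mid n-rt$.

The equivalence relation $\mu(u,v)=r$ on $W$ has $q^2$ classes. Each part consists of $q$ classes, and any two classes lie in exactly one common part. The classes and parts are therefore the points and lines of an affine plane of order $q$.

Conversely, if such a plane exists and $q^2\mid n-rt$, then Lemma 11 below, with $c=t$, gives $m(n,r,k)\le(n-t)/q$. $\square$

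## 5. Constructions

We identify the $r=q+1$ colours with the parallel classes of an affine plane of order $q$. The first construction is that of Liu, Morris and Prince [7], with the size of the separators as a parameter.

**Lemma 11.** *Suppose an affine plane of order $q$ exists. If $w\ge1$ and $0\le c\le t$ are integers and $n\le q^2w+rc$, then $m(n,r,k)\le qw+c$.*

*Proof.* Since we can delete vertices, we may assume $n=q^2w+rc$. Replace each point by $w$ vertices, and colour each edge between these vertices by the class of a line through the corresponding points. Add sets $C_1,\dots,C_r$ of size $c$. Give each remaining edge the least colour $i$ such that the edge meets $C_i$. After $C_i$ is deleted, every component of colour $i$ has at most $qw$ vertices. $\square$

Suppose the plane exists, $t\ge q-1$ and $n\ge2q^2t$. Put $m'=\lceil(n-t)/q\rceil+1$. Choose $c\in[t-q+1,t]$ with $c\equiv m'\pmod q$, and let $w=(m'-c)/q$. Then $q^2w+rc=qm'+c\ge n$, so
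$$m(n,r,k)\le\left\lceil\frac{n-t}q\right\rceil+1.\tag{11}$$
For these $q$ and $t$, Theorem 1 therefore leaves only two possible values of $m(n,r,k)$ for each $n\ge Kq^3t$.

Our new construction spends the separators differently. In a few colours, we leave some vertices out of the line to which they would normally belong. The edges that this leaves uncovered are absorbed by the separators of the other colours.

**Proposition 12.** *Let $q$ be a prime power. Let $h,\ell\ge1$ and $a,b,c,w$ be integers such that*
$$h(\ell+1)\le q+1,\qquad0\le c\le t\le w\le\ell(t-c)-c,\qquad0\le b\le a\le hc.$$
*Then for $n=q^2w+qa+b$ we have*
$$m(n,r,k)\le qw+a=\frac{n-b}q.$$

*Proof.* Choose distinct $\alpha_1,\dots,\alpha_h\in\mathbb F_q$, and let $L_j$ be the line $y=\alpha_jx+\alpha_j^2$ in $\mathbb F_q^2$. Each point lies on at most two of these lines, since a quadratic has at most two roots. Number the colours so that $L_j$ has colour $j$. Choose disjoint sets $I_1,\dots,I_h\subseteq[r]\setminus[h]$, each of size $\ell$. Choose integers $0\le b_j\le a_j\le c$ with $\sum_j a_j=a$ and $\sum_j b_j=b$.

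*Vertices.* Place $w$ vertices at each point of the plane. For each $j\in[h]$ and $p\in L_j$, place a further set $X_{j,p}$ of $a_j$ vertices at $p$. Add sets $C_j$ of $b_j$ vertices, for $j\in[h]$, which are not placed at any point. There are $n$ vertices in total. Write $X_j=\bigcup_pX_{j,p}$ and $C=\bigcup_jC_j$, and let $V(L)$ be the set of vertices placed on a line $L$.

For $p\in L_j$, at most $w+c\le\ell(t-c)$ of the vertices placed at $p$ lie outside $X_j$. Partition these vertices into sets $Y_{i,p}$, for $i\in I_j$, each of size at most $t-c$.

*Bags.* To each colour $i$ we assign some vertex sets, called bags. There is one bag $B_L$ for each line $L$ of colour $i$, and one extra bag $Z_i$.

| Colour $i$ | $B_L$ | $Z_i$ |
|---|---|---|
| $i\in[h]$ | $(V(L)\setminus X_i)\cup C_i$ | $X_i\cup C$ |
| $i\in I_j$ | $V(L)$ | $X_j\cup\bigcup_{p\in L_j}Y_{i,p}$ |
| any other $i$ | $V(L)$ | $\varnothing$ |

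Every bag has at most $qw+a$ vertices. Indeed, lines of different colours meet in exactly one point. So for $i\in[h]$ we have $|B_L|=qw+a-a_i+b_i$ and $|Z_i|=qa_i+b$. For $i\notin[h]$ we have $|B_L|=qw+a$ and $|Z_i|\le qt\le qw$.

*Every pair of vertices lies in a bag.* There are three cases.

* Two vertices of $C$ lie in $Z_1$.
* Let $u\in C_j$ and let $v$ be a placed vertex. If $v\in X_j$, both lie in $Z_j$. Otherwise both lie in $B_L$, where $L$ is the line of colour $j$ through the position of $v$.
* Let $u,v$ be placed vertices, and let $L$ be a line through their positions. Both lie in $B_L$, unless $L=L_j$ for some $j$ and one of them, say $u$, is in $X_j$. In that case either $v\in X_j$, and both lie in $Z_j$, or $v\in Y_{i,p}$ for some $i\in I_j$ and $p\in L_j$, and both lie in $Z_i$.

Give each edge the colour of any bag containing both its ends.

*Every monochromatic $k$-connected subgraph lies in a bag.* Let $L$ be a line of colour $i$. We claim that $|B_L\cap Z_i|\le t$. For $i\in[h]$, this intersection is $C_i$. For $i\in I_j$, it is $X_{j,p}\cup Y_{i,p}$, where $p$ is the common point of $L$ and $L_j$. For the other colours it is empty. This proves the claim.

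A vertex of $B_L\setminus Z_i$ lies in no other bag of colour $i$. Thus, in colour $i$, the set $B_L\cap Z_i$ separates $B_L\setminus Z_i$ from all vertices outside $B_L$. A $k$-connected subgraph of colour $i$ that meets $B_L\setminus Z_i$ is therefore contained in $B_L$. One that meets none of the sets $B_L\setminus Z_i$ is contained in $Z_i$. In either case it has at most $qw+a$ vertices. $\square$

**Example.** Take $q=9$, $t=w=85$, $h=2$, $\ell=4$, $c=51$, $a=102$ and $b=94$. Then $n=7897$ and $m(7897,10,86)\le867$. The hypotheses of the conjecture hold, since $n>2rt=1700$ and $n-rt=7047=81\cdot87$. The conjectured value is $(7897-85)/9=868$.

**Proof of Theorem 3.** Put $x=n/(q^2t)$, so that $2\le x\le\min(q,t)/100$. Let
$$c=\lfloor t/2\rfloor,\qquad\ell=\lceil2x\rceil+1,\qquad h=\left\lfloor\frac{q+1}{\ell+1}\right\rfloor.$$
Then $6\le\ell+1\le3.5x\le q$. Hence $h\ge1$ and $q/(7x)\le h\le(q+1)/6$. Since $c\ge t/3$, we get
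$$hc\ge\frac{qt}{21x}>2q.$$

Choose $b\in[hc-2q+2,\,hc-q+1]$ with $b\equiv n\pmod q$. Then choose $a\in[b,\,b+q-1]$ with $a\equiv(n-b)/q\pmod q$. We have $0\le b\le a\le hc$, and $w=(n-qa-b)/q^2$ is an integer. Since $qa+b\le(q+1)^2t/12\le q^2t$,
$$t\le(x-1)t\le w\le xt\le\frac{(\ell-1)t}2\le\ell(t-c)-c.$$

So Proposition 12 applies. Using $t/x\ge100$, we obtain
$$\delta(n,r,k)\ge\frac bq\ge\frac t{21x}-2\ge\frac t{21x}-\frac t{50x}\ge\frac t{40x}=\frac{q^2t^2}{40n}.$$
This exceeds $t/q$ because $x\le q/100$. $\square$

**Proof of Corollary 4.** (a) Let $n\ge K^2q^2t\min(q,t)$ and $q^2\mid n-rt$. If $Kt\ge q$, then $n\ge Kq^3t$ and Theorem 1 applies.

If $Kt<q$, then $n\ge K^2q^2t^2$, and Theorem 2(b) gives $\delta\le\frac25+\frac6{5K}<1$. Hence $m(n,r,k)>(n-t)/q-1$. Since $(n-t)/q$ is an integer, $m(n,r,k)\ge(n-t)/q$. Lemma 11 gives the reverse inequality.

For the lower bound on $n_0$, put $H=\frac1{100}q^2t\min(q,t)\ge3q^2t$. The interval $[H-q^2,H]$ contains an integer $n$ with $q^2\mid n-rt$. This $n$ is at least $\max(2q^2t,H/2)$, and by Theorem 3 the formula fails for it.

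(b) Here $t/q\ge1$. The upper bound follows from Theorem 2(b) if $n\ge Kq^2t$, and from Theorem 2(a) otherwise.

For the lower bound, (11) gives $\delta+2\ge t/q$. If $n\le q^3t/100$, then Theorem 3 also gives $\delta\ge q^2t^2/(40n)$. If $n>q^3t/100$, then $q^2t^2/n<100t/q$, so the first bound suffices. $\square$

We do not determine the order of $\delta(n,r,k)$ for $n<2q^2t$. Nor do we address the problem, raised in [7], of finding the leading term of $m(n,r,k)$ when no affine plane of order $r-1$ exists. For subgraphs that may use more than one colour, see [5].
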